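\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\en}{\mathfrak{e}}
\newcommand{\Ca}{\mathrm{Cap}}
\newcommand{\ca}{\mathrm{cap}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\title{\bf\Large Optimal bounds on hitting probabilities over large domains for stochastic heat equations in spatial dimension $k\geq1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $u$ solve a system of $d$ non-linear stochastic heat equations on $\R^k$, with Lipschitz coefficients and a noise of Riesz type of order $\beta$. We estimate the probability that $u$ misses a compact set $A$ on a space-time rectangle of spatial size $R$, uniformly in $A$ and $R\geq1$. When the diffusion matrix is bounded and coercive, minus the logarithm of this probability is comparable to $R^\beta\log(1+R^{k-\beta}\Ca(A))$, where the capacity has index $d-\frac{4+2k}{2-\beta}$. With uniform ellipticity in place of coercivity, the same holds when $R^{k-\beta}\Ca(A)\leq1$, and it holds up to a factor $R^{o(1)}$ otherwise. This gives the optimal dependence on the domain in a lower bound of Dalang and Pu, together with a matching upper bound.
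\end{abstract}

\section{Introduction and main results}

We study the $\R^d$-valued solution of the system
\begin{align}\label{spde}
\frac{\partial}{\partial t}u(t,x)=\frac12\Delta_xu(t,x)+\sigma(u(t,x))\dot F(t,x)+b(u(t,x)),\qquad u(0,x)=0,
\end{align}
where $t\in[0,T]$, $x\in\R^k$ and $\sigma$ takes values in the $d\times d$ matrices. The components of $\dot F$ are independent centered Gaussian noises, white in time, with spatial covariance $|x-y|^{-\beta}$, where $0<\beta<2\wedge k$. Set $Q=\frac{4+2k}{2-\beta}$. We write $\Ca_a$ for the capacity associated with the kernel $|z|^{-a}$ if $a>0$, $\log(e\vee|z|^{-1})$ if $a=0$, and $1$ if $a<0$.

Fix $M>0$ and a closed non-trivial rectangle $I\times J\subset\,]0,T]\times\R^k$. For smooth coefficients, with $\sigma$ bounded and uniformly elliptic, Dalang, Khoshnevisan and Nualart \cite{DKN13} bounded the probability of hitting a compact set $A\subseteq[-M,M]^d$ from below by a capacity of index $d-Q+\eta$, and from above by a Hausdorff measure of dimension $d-Q-\eta$. Dalang and Pu \cite[Theorem 1.5]{DP} eliminated $\eta$ from the first bound:
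\begin{align}\label{DP}
\P\{u(I\times J)\cap A\neq\emptyset\}\geq c\,\Ca_{d-Q}(A),\qquad c=c(I,J,M)>0.
\end{align}

Several related results concern space-time white noise in one spatial dimension. Dalang, Nualart and Pu \cite{DNP} obtained the upper bound by Hausdorff measure without $\eta$ for systems with independent components. Dalang, Mueller and Xiao \cite{DMX} proved that almost every point is polar in the critical dimension. For additive noise on an interval, Dalang and Pu \cite{DP23} showed that sets of positive capacity are almost surely hit over an infinite time horizon.

Inequality \eqref{DP} does not tell how the hitting probability grows with $J$, nor whether it tends to $1$. Our purpose is to find its optimal form in $A$ and the size of $J$ jointly. For $R\geq1$, put
\begin{align*}
\Lambda=-\log\P\{u(I\times RJ)\cap A=\emptyset\},\qquad \kappa=\Ca_{d-Q}(A),\qquad X=R^{k-\beta}\kappa .
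\end{align*}
We use the following hypotheses.
\begin{enumerate}
\item[\textbf{P1}] The functions $\sigma$ and $b$ are globally Lipschitz, and $\sigma$ is bounded.
\item[\textbf{P2}] The matrices $\sigma(z)$ are invertible, and $\sup_z|\sigma(z)^{-1}|<\infty$.
\item[\textbf{P3}] There is a matrix $\Theta$ such that $\xi\cdot\sigma(z)\Theta\xi\geq|\xi|^2$ for all $z,\xi\in\R^d$.
\end{enumerate}
Hypothesis \textbf{P2} is that of \cite{DP}, and \textbf{P1} is weaker than the smoothness assumed there. Given these two, \textbf{P3} is automatic if $d=1$, or if $\sigma$ is constant, diagonal, or symmetric positive definite.

\begin{theorem}\label{th1}
Assume \textbf{P1}--\textbf{P3}. There are $c,C>0$ such that for all $R\geq1$ and all compact sets $A\subseteq[-M,M]^d$,
\begin{align*}
1-(1+X)^{-cR^\beta}\leq\P\{u(I\times RJ)\cap A\neq\emptyset\}\leq1-(1+X)^{-CR^\beta}.
\end{align*}
Equivalently, $\Lambda\asymp R^\beta\log\big(1+R^{k-\beta}\Ca_{d-Q}(A)\big)$.
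\end{theorem}

\begin{theorem}\label{th2}
Assume \textbf{P1} and \textbf{P2}. There are $c,C>0$ and $\theta\in\,]0,1]$ such that for all $R\geq1$ and all compact sets $A\subseteq[-M,M]^d$,
\begin{align*}
cR^\beta\min\big\{X,\log^\theta(1+X)\big\}\leq\Lambda\leq CR^\beta\min\big\{X,e^{C\sqrt{\log(1+X)}}\big\}.
\end{align*}
\end{theorem}

Thus there is a transition at $X\asymp1$. Below it, $\Lambda$ is comparable to $R^k\kappa$, as if distinct unit cubes were independent. Above it, a cheaper way to miss $A$ is for the long-range part of the noise to carry the whole solution away. Without \textbf{P3}, our two bounds differ by a factor $X^{o(1)}$ as $X\to\infty$. We do not know whether \textbf{P3} can be omitted from Theorem \ref{th1} in that range. The following consequence of Theorem \ref{th2} contains \eqref{DP}.

\begin{cor}
Assume \textbf{P1} and \textbf{P2}. Uniformly in $R\geq1$ and compact $A\subseteq[-M,M]^d$,
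\[
\P\{u(I\times RJ)\cap A\neq\emptyset\}\asymp\min\{1,R^k\,\Ca_{d-Q}(A)\}.
\]
The range $u(I\times\R^k)$ meets $A$ with probability $1$ if $\Ca_{d-Q}(A)>0$, and with probability $0$ otherwise.
\end{cor}

For fixed $A$ of positive capacity, the rate $R^\beta\log R$ is that of entropic repulsion. It was found for the Gaussian free field by Bolthausen, Deuschel and Zeitouni \cite{BDZ}, and for general stationary Gaussian fields by Feldheim, Feldheim and Muirhead \cite{FFM}. From that subject we take the ideas of shifting the field and of separating high and low frequencies. Those papers concern a scalar Gaussian field that avoids a half-line. Here $u$ is not Gaussian, the event is neither monotone nor convex, and $A$ may be so thin that a tiny perturbation of $u$ changes whether it is hit.

We therefore prove estimates on a unit cube that are stable under changes of measure. They are Theorems \ref{up} and \ref{low} below, and they are proved in Sections \ref{sdens}--\ref{slow} without Malliavin calculus. In Section \ref{smain} we pass to large domains. For the lower bound on $\Lambda$, we localize the drift produced by conditioning on missing $A$; the link between this drift and entropy is due to F\"ollmer \cite{Fol}. For the upper bound, we prove a martingale form of the Lov\'asz local lemma, by combining the optional decomposition of \cite{EQ,Kra} with Shearer's polynomial \cite{She}.

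We end this section by specifying the meaning of \eqref{spde}. Let $S(t,x)=(2\pi t)^{-k/2}e^{-|x|^2/(2t)}$, let $*$ denote convolution in space, and let $(S\star f)(t)=\int_0^tS(t-\theta)*f(\theta)\,d\theta$. With stochastic integrals in the sense of \cite{Wal,Dal}, $u$ is the unique continuous adapted field with bounded moments such that $u=S\star(\sigma(u)\dot F+b(u))$.

\section{Elements of stochastic calculus and two local estimates}

Put $H=(2-\beta)/2$, so that $Q=(k+2)/H$. Fix $\gamma>0$ with $2\gamma<H\wedge(1-H)$, and a bound $L\geq1$ for $|\sigma|$ and $|\sigma^{-1}|$. Write $\Box_a=[-a,a]^k$ and $\langle z\rangle=(1+|z|^2)^{1/2}$. For $p=(s,y)$ and $p'=(s',y')$, let $\delta(p,p')=|s-s'|^{1/2}\vee|y-y'|$. We denote by $[f]_{a,t}$ the $a$-H\"older seminorm of $f$ for $\delta$, taken over $y\in\Box_2$ and times up to $t$. The index $t$ is dropped when it is the final time. Constants never depend on $A$ or $R$.

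The field $\rho^{-H}u(\rho^2t,\rho x)$ solves a system of the same type, and the law of $u$ is invariant under spatial shifts. After one fixed rescaling and an increase of $T$, we may assume that $I\subset[2,T-1]$ has length at least $1$, and that $J$ contains a translate of $\Box_1$. By monotonicity, it then suffices to treat $J=\Box_1$.

\medskip\noindent\emph{Changes of measure.}
The spatial Cameron--Martin space of the noise is the homogeneous Sobolev space $\K=\dot H^{(k-\beta)/2}(\R^k;\R^d)$, suitably normalized. By scaling and Sobolev's inequality,
\begin{align}\label{sob}
\|g(\cdot/\ell)\|_\K^2=\ell^\beta\|g\|_\K^2,\qquad\|g\|_{L^{2k/\beta}}\leq C\|g\|_\K .
\end{align}
Let $(\F_t)$ be the filtration of $F$. By martingale representation and Girsanov's theorem, every $\P'\sim\P$ on $\F_T$ has a \emph{drift}. This is a predictable $\K$-valued process $g$ such that $\dot F-g$ is, under $\P'$, a noise with the law of $\dot F$. If $\Q\sim\P$ has drift $g+h$, then
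\begin{align}\label{gir}
\log\frac{d\Q}{d\P'}=N_T+\frac\en2,\qquad\en=\int_0^T\|h(t)\|_\K^2\,dt,
\end{align}
where $N$ is a continuous $\Q$-local martingale with quadratic variation $\en$ at time $T$.

\medskip\noindent\emph{Convolutions.}
For a predictable matrix field $\Sigma$ with $|\Sigma|\leq L$ and a starting time $t_0$, set
\[
V(t;s,y)=\int_{t_0}^{t\wedge s}\int_{\R^k}S(s-\theta,y-x)\Sigma(\theta,x)F(d\theta,dx).
\]
If $s\leq s'$, the function $S(\theta,y-\cdot)-S(\theta+s'-s,y'-\cdot)$ has $L^1$-norm at most $C(1\wedge\delta/\sqrt\theta)$, and supremum at most $\theta^{-k/2}$ times this bound. The Riesz energy of its absolute value is therefore at most $C\theta^{-\beta/2}(1\wedge\delta^2/\theta)$. As in \cite[Section 4]{DP}, Burkholder's inequality gives, for $q\geq2$,
\begin{align}
\|V(t;p)-V(t';p')\|_q&\leq C\sqrt q\,\big(|t-t'|^{1/2}\vee\delta(p,p')\big)^H,\label{m1}\\
\|V(t;p)-V(t;p')\|_q&\leq C\sqrt q\,\delta(p,p')\,(s-t)^{(H-1)/2}\qquad(t<s\leq s').\label{m2}
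\end{align}
These bounds are uniform in $t_0$ and also hold given $\F_{t_0}$. By Kolmogorov's criterion, the local H\"older seminorms of $V$ of order $2\gamma$ have Gaussian tails.

Let $|f|_{(a)}=\|f\|_{L^\infty(\Box_a)}+\int\langle x\rangle^{-k-1}|f(x)|dx$. Treating the parts of $f$ inside and outside the cube separately, we get, for $t\leq T$,
\begin{align}\label{det}
|S(t)*f|_{(a-1)}\leq C|f|_{(a)},\qquad[S\star f]_{H+2\gamma}^2\leq C\int_0^T|f(t)|_{(3)}^2dt .
\end{align}
If $u=v+S\star(b(u)+f)$, then iteration yields $|u|\leq C(1+|v|+S\star|v|+S\star|f|)$. Hence
\begin{align}\label{bu}
|b(u(t))|_{(3)}\leq C\Big(1+\sup_{\theta\leq t}|v(\theta)|_{(4)}+\int_0^t|f(\theta)|_{(4)}d\theta\Big).
\end{align}

\medskip\noindent\emph{It\^o fields.}
Let $D=[0,1]\times\Box_1$ and $D^*=[-1,2]\times\Box_2$. Consider any filtered probability space that carries such a noise $F$ from some time $t_0\leq-1$ on, with increments independent of the past. An \emph{It\^o field} is a process
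\[
U(s,y)=w(s,y)+V(s;s,y),\qquad(s,y)\in D^*,
\]
where $V$ is as above and, on $D^*$, the fields $w$ and $\Sigma$ are continuous and adapted and $|\Sigma^{-1}|\leq L$. It is \emph{regular} if $[w]_{H+\gamma}\leq1$ and $[\Sigma]_\gamma\leq1$ on $D^*$. We write $[V]_{a,t}$ for the H\"older seminorm of $V$ on $[-1,t]\times D^*$, for the metric in \eqref{m1}. Up to a shift in time, $u$ is an It\^o field around each unit subinterval of $I$.

\begin{theorem}\label{up}
There are $q,C,M'$ with the following property. Let $U$ be an It\^o field and $\zeta$ a stopping time such that
$K^*=1+\sup_{t<\zeta}([w]_{H+2\gamma,t}+[\Sigma]_{2\gamma,t}+[V]_{2\gamma,t})$ belongs to $L^q$. Then for all compact $A\subseteq[-M,M]^d$,
\[
\P\big\{U(D\cap\{s<\zeta\})\cap A\neq\emptyset\big\}\leq C\kappa\,\E\Big[(K^*)^q;\ \inf_{D^*\cap\{s<\zeta\}}|U|\leq M'\Big].
\]
\end{theorem}

\begin{theorem}\label{low}
Assume \textbf{P1} and \textbf{P2}. There are $C$ and $\nu\geq2$, with $\nu=2$ under \textbf{P3}, with the following property. If $m\geq1$ and the drift of $\P'\sim\P$ satisfies $\int_0^T|g(t)|_{(4)}^2dt\leq m^2$ a.s., then for all compact $A\subseteq[-M,M]^d$,
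\[
\P'\{u(I\times\Box_1)\cap A\neq\emptyset\}\geq e^{-Cm^\nu}\kappa .
\]
\end{theorem}

\section{Proof of Theorems \ref{th1} and \ref{th2} (assuming Theorems \ref{up} and \ref{low})}\label{smain}

Fix $\chi\in C_c^\infty(\R^k;[0,1])$ equal to $1$ on $\Box_4$.

\subsection{The lower bounds}

Let $\varphi$ be a Schwartz function with $\hat\varphi=1$ near $0$, and let $\varphi_\ell=\ell^{-k}\varphi(\cdot/\ell)$. For a drift $h$, a scale $\ell\geq1$ and $i\in\Z^k$, put
\begin{gather*}
h_i'=\chi(\cdot/\ell-i)(h-\varphi_\ell*h),\qquad h_i''=h-h_i',\\
\en_i=\int_0^T\|h_i'(t)\|_\K^2dt,\qquad m_i^2=\int_0^T|h_i''(t,\ell(i+\cdot))|_{(4)}^2dt .
\end{gather*}

\begin{lemma}\label{loc}
With $\en$ as in \eqref{gir}, $\sum_i\en_i\leq C\en$ and $\sum_im_i^{2k/\beta}\leq C\ell^{-k}\en^{k/\beta}$.
\end{lemma}

\begin{proof}
By \eqref{sob}, we may take $\ell=1$. The norm of $h-\varphi*h$ in the inhomogeneous space $H^{(k-\beta)/2}$ is at most $C\|h\|_\K$. Moreover, $\sum_i\|\chi(\cdot-i)f\|_{H^a}^2\leq C\|f\|_{H^a}^2$ for integers $a\geq0$ by Leibniz's rule, and hence for all $a\geq0$ by interpolation. This proves the first bound.

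Since $h_i''=\varphi*h$ on $i+\Box_4$ and $|h_i''|\leq|h|+|\varphi*h|$ everywhere,
\[
|h_i''(t,i+\cdot)|_{(4)}\leq C\big(\langle\cdot\rangle^{-k-1}*|h(t)|\big)(i).
\]
By Jensen's inequality and \eqref{sob}, the $\ell^{2k/\beta}(\Z^k)$-norm of the right-hand side is at most $C\|h(t)\|_\K$. Minkowski's inequality in time completes the proof, because $k/\beta>1$.
\end{proof}

\begin{lemma}\label{rem}
Let $\P'$ and $\Q$ have drifts $g$ and $g+h$. Fix $\ell$, $i$ and $m>0$. There is $\P''\sim\P$, with drift $g+\tilde h$, such that $\int_0^T|\tilde h(t,\ell(i+\cdot))|^2_{(4)}dt\leq m^2$ and, for every event $E$,
\[
\P''(E)\leq2\Q(E)+3\E_\Q[\en_i]+2\Q\{m_i\geq m\}.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the first time at which the integral defining $\en_i$ reaches $1$, or the one defining $m_i^2$ reaches $m^2$. Set $\tau=T$ if there is no such time. By Novikov's criterion, there is $\Q'\sim\Q$ with drift $g+h-1_{[0,\tau]}h_i'$. Let $\P''$ agree with $\Q'$ on $\F_\tau$ and have an $\F_\tau$-measurable density with respect to $\P'$. Then $\tilde h=1_{[0,\tau]}h_i''$. The event $E'=E\cup\{\tau<T\}$ belongs to $\F_\tau$, so
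\[
\P''(E)\leq\Q'(E')\leq2\Q(E')+2\int\big(\sqrt{d\Q}-\sqrt{d\Q'}\big)^2.
\]
The integral is at most $\E_\Q[\log(d\Q/d\Q')]\leq\frac12\E_\Q[\en_i]$. Finally, $\Q\{\tau<T\}\leq\E_\Q[\en_i]+\Q\{m_i\geq m\}$.
\end{proof}

We apply this to measures $\Q$ that are almost conditional laws. If $\P'(E)<1$ and $0<\eta<1$, let $d\Q/d\P'$ be proportional to $1_{E^c}+\eta1_E$. Then $\Q(E)\to0$ as $\eta\to0$, and $d\Q/d\P'\leq1/\P'(E^c)$. Since $\E_\Q[\exp(-N_T/2-\en/8)]\leq1$, formula \eqref{gir} gives
\begin{align}\label{ent}
\E_\Q\big[e^{\en/8}\big]\leq\P'(E^c)^{-1/2}.
\end{align}

\begin{lemma}\label{block}
Let $\ell,m\geq1$, and let the drift of $\P'$ satisfy $\int_0^T|g(t,\ell\,\cdot)|_{(4)}^2dt\leq m^2$. Then
\[
\P'\{u(I\times\Box_\ell)\cap A\neq\emptyset\}\geq\min\{3/4,\ \ell^k\kappa\, e^{-Cm^\nu}\}.
\]
\end{lemma}

\begin{proof}
Call this event $E$ and suppose that $\P'(E)<3/4$. With $\Q$ as above, \eqref{ent} implies
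\[
\E_\Q[\en+\en^{k/\beta}]\leq C\,\E_\Q[e^{\en/8}-1]\leq C\,\P'(E).
\]
For $i\in\Z^k\cap\Box_{\ell-1}$, we have $|g(t,i+\cdot)|_{(4)}\leq C|g(t,\ell\,\cdot)|_{(4)}$. Apply Lemma \ref{rem} with scale $1$ and threshold $1$, and then Theorem \ref{low} to $\P''$ around the point $i$. This gives
\[
\kappa\, e^{-Cm^\nu}\leq2\Q(E)+3\E_\Q[\en_i]+2\E_\Q\big[m_i^{2k/\beta}\big].
\]
Sum over $i$, use Lemma \ref{loc}, and let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{th1} and \ref{th2}]
We may assume that $x=\Lambda/R^\beta$ is finite. It suffices to show that
\begin{align}\label{goal}
X\leq Cx\exp(Cx^{\nu/2}),
\end{align}
since this implies $x\geq c\min\{X,\log^{2/\nu}(1+X)\}$. Let $E$ be the event that $u(I\times\Box_R)$ meets $A$. If $\Lambda\leq1$, then $\P(E)<3/4$, and Lemma \ref{block} with $g=0$ gives $\Lambda\geq\P(E)\geq cR^k\kappa$.

Suppose that $\Lambda>1$. For a large constant $C_1$, define $\ell$ and $m$ by
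\[
\ell^k=R^k/(C_1\Lambda),\qquad m^2=1+C_1x .
\]
If $\ell<1$, then \eqref{goal} holds because $\kappa\leq C$. Otherwise, construct $\Q$ from $\P'=\P$ and $E$. By \eqref{ent}, $\E_\Q[\en]\leq4\Lambda$. At least $c(R/\ell)^k$ of the cubes $\ell(i+\Box_1)$ lie in $\Box_R$. By Lemma \ref{loc} and Jensen's inequality, the averages of $\en_i$ and $m_i^2$ over these cubes are at most $C(\ell/R)^k\en$ and $CR^{-\beta}\en$, respectively. Hence one of the cubes satisfies
\[
3\E_\Q[\en_i]+2\Q\{m_i\geq m\}\leq C/C_1\leq1/2 .
\]
For small $\eta$, the corresponding measure of Lemma \ref{rem} has $\P''(E)<3/4$. Lemma \ref{block}, applied to $\P''$ on this cube, gives $\ell^k\kappa\leq e^{Cm^\nu}$. This is \eqref{goal}.
\end{proof}

\subsection{The upper bounds}

In the next lemma, each event may depend on the entire noise.

\begin{lemma}\label{lll}
Let $W$ be an $\R^d$-valued white noise on $[0,T]\times\mathcal X$, with its natural filtration. Let $O_1,\dots,O_n$ be non-empty measurable subsets of $\mathcal X$, each of which meets at most $n_0$ of these sets. Let $E_1,\dots,E_n$ be events and let $\epsilon\leq1/(4n_0)$. Suppose that $\Q(E_i)\leq\epsilon$ whenever $\Q$ gives $W$ a predictable drift that is bounded in $L^2(\mathcal X)$ and vanishes on $O_i$.

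Then there is a probability measure $\Q^*\leq(1-2\epsilon)^{-n}\P$ such that $\Q^*(\bigcup_iE_i)=0$. Under $\Q^*$, the restriction of $W$ to the complement of $\bigcup_iO_i$ is still a white noise in the same filtration.
\end{lemma}

\begin{proof}
Fix $i$. The measures $\Q$ in the hypothesis are stable under pasting. Therefore $Y_t=\operatorname{ess\,sup}_\Q\Q(E_i\mid\F_t)$ has a c\`adl\`ag version that is a supermartingale under each of them \cite{EQ,Kra}. Let $Y=Y_0+\int\xi\,dW-B$ be its Doob--Meyer decomposition under $\P$. Taking a drift of norm $j$ in the direction of $\xi1_{O_i^c}$, we see that $j\int_0^T\|\xi_t1_{O_i^c}\|dt\leq B_T$ for every $j$. So $\xi$ vanishes off $O_i$. Thus $N_i=Y+B$ is a non-negative continuous local martingale, driven only by $W|_{O_i}$, with $N_i(0)\leq\epsilon$ and $N_i(T)\geq1_{E_i}$.

For $G\subseteq\{1,\dots,n\}$, let $\Pi_G(x)=\sum_{G'}\prod_{i\in G'}(-x_i)$. The sum is over those $G'\subseteq G$ for which the sets $O_i$, $i\in G'$, are pairwise disjoint. Write $\Pi=\Pi_{\{1,\dots,n\}}$. For $i\in G$,
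\begin{align}\label{rec}
\Pi_G=\Pi_{G\setminus\{i\}}-x_i\,\Pi_{\{j\in G:\,O_j\cap O_i=\emptyset\}}.
\end{align}
Let $\mathcal R=\{x\in[0,\infty[^n:\Pi_G(x)>0\text{ for all }G\}$. On $[0,\epsilon]^n$, induction on $|G|$ in \eqref{rec} gives
\[
\Pi_G/\Pi_{G\setminus\{i\}}\geq1-\epsilon(1-2\epsilon)^{-n_0}\geq1-2\epsilon .
\]
So $N=(N_1,\dots,N_n)$ starts in $\mathcal R$, and $\Pi(N(0))\geq(1-2\epsilon)^n$. By \eqref{rec} again, $0\leq\Pi\leq\Pi_G\leq1$ on the closure of $\mathcal R$. Hence $\Pi(N(\tau))=0$ if $N$ first leaves $\mathcal R$ at a time $\tau\leq T$.

Each monomial of $\Pi(N)$ is a product of mutually orthogonal continuous local martingales. Consequently, $\Pi(N(t\wedge\tau))$ is a bounded martingale. Define
\[
d\Q^*/d\P=\Pi(N(T\wedge\tau))/\Pi(N(0)).
\]
Under $\Q^*$, the process $N$ stays in $\mathcal R\subseteq[0,1[^n$, so no $E_i$ occurs. The last assertion follows from Girsanov's theorem, since the density is driven only by $W|_{\bigcup_iO_i}$.
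\end{proof}

Let $\|f\|_\circ=\sup_xe^{-|x|}|f(x)|$. The heat semigroup is bounded in this norm on $[0,T]$, and $[S\star f]_{H+2\gamma,t}\leq C\sup_{\theta\leq t}\|f(\theta)\|_\circ$.

\begin{lemma}\label{push}
For every $h\geq1$, there is a deterministic $g:[0,T]\to\R^d$, with $|g|\leq Ch$ under \textbf{P3} and $|g|\leq e^{Ch}$ in general, such that the following holds. Let $t\in[1,T]$. Suppose that on $[0,t]$,
\[
U=v+S\star(b(U)+\sigma(U)g),\qquad\sup_\theta\|U(\theta)\|_\circ<\infty,\qquad\|v(\theta)\|_\circ\leq h\theta^\gamma .
\]
Then $|U(t,\cdot)|\geq M'+1$ on $\Box_2$.
\end{lemma}

\begin{proof}
Let $e_1$ be a unit vector and $a$ a large constant. Under \textbf{P3}, take $g=G'\Theta e_1$, where $G(t)=ah(e^{\lambda t}-1)$. Gronwall's lemma gives $\|U(t)\|_\circ\leq C(h+G(t))$. Since $\int_0^tG\leq G(t)/\lambda$, we get
\[
e_1\cdot U(t,x)\geq G(t)-Ch-CG(t)/\lambda\qquad(x\in\Box_2),
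\]
with $C$ independent of $a$ and $\lambda$. Choose first $\lambda$ and then $a$ large.

In general, let $y(t)=ah\,e_1t/t_1$ on a short interval $[0,t_1]$, and let $y'=b(y)$ afterwards. Take $g=1_{[0,t_1]}\sigma(y)^{-1}y'$, so that $\int|g|\leq Lah$. Gronwall's lemma gives
\[
\sup_{[0,t_1]}\|U-y\|_\circ+\int_0^{t_1}\|b(U)+(\sigma(U)-\sigma(y))g\|_\circ\,d\theta\leq t_1^\gamma e^{Cah}.
\]
Choose $t_1$ so that the right-hand side equals $1$. A second use of Gronwall's lemma gives $\|U(t)-y(t)\|_\circ\leq Ch$, while $1+|y(t)|\geq cah$. Here $c$ and $C$ do not depend on $a$, so the conclusion holds for large $a$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{th1} and \ref{th2}]
By monotonicity, we may assume that $R$ is larger than a fixed constant. By \eqref{m1}, \eqref{det} and \eqref{bu}, Theorem \ref{up} applies to $u$ with $\zeta=\infty$. A union bound then gives $\Lambda\leq CR^k\kappa$ when $R^k\kappa$ is small. So we also assume that $R^k\kappa\geq c$.

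If $X\leq1$, put $g=0$ and $h=0$. If $X>1$, take $g$ from Lemma \ref{push}, for a value $h\geq1$ chosen below. Let $\hat u$ solve \eqref{spde} with the additional term $\sigma(\hat u)g(t)\chi(x/R)$, and define $\hat\Lambda$ from $\hat u$ in the same way as $\Lambda$. By the Cameron--Martin formula, the Cauchy--Schwarz inequality and \eqref{sob},
\begin{align}\label{cm}
\Lambda\leq2\hat\Lambda+CR^\beta\|g\|_\infty^2 .
\end{align}

\emph{Step 1: splitting the noise.} Let $\vartheta$ be a smooth radial probability density supported in the unit ball, and let $\vartheta_a=a^{-k}\vartheta(\cdot/a)$. The integral $\int_0^\infty(\vartheta*\vartheta)(x/a)a^{-\beta-1}da$ is a multiple of $|x|^{-\beta}$. We can therefore realize $F$ as
\[
F(\phi)=c\int(\phi(t)*\vartheta_a)(x)\,a^{(k-\beta-1)/2}\,W(dt,dx,da),
\]
where $W$ is a white noise and $\mathcal X=\R^k\times\,]0,\infty[$. Put $\ell=R^{(k-\beta)/(2k)}$. For $i\in\Z^k\cap\Box_R$, write $F=F_i+F_i^{\rm far}+F^{\rm long}$, according to the partition of $\mathcal X$ into
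\[
O_i=\{|x-i|\leq3\ell,\ a\leq\ell\},\qquad\{|x-i|>3\ell,\ a\leq\ell\},\qquad\{a>\ell\}.
\]
The three covariance kernels lie between $0$ and the Riesz kernel, so \eqref{m1} holds for each part. Set
\[
\mathcal N_{i,t}(f)=\sup_{0<\theta\leq t}\theta^{-\gamma}\|f(\theta,i+\cdot)\|_\circ+[f(\cdot,i+\cdot)]_{H+2\gamma,t}.
\]
For predictable $|\Sigma|\leq L$, we claim that
\begin{align}\label{tails}
\big\|\mathcal N_{i,T}(S\star(\Sigma\dot F^{\rm long}))\big\|_q\leq C\sqrt q\,\ell^{-\beta/2},\qquad
\big\|\mathcal N_{i,T}(S\star(\Sigma\dot F_i^{\rm far}))\big\|_q\leq C\sqrt q\,e^{-\ell/2}.
\end{align}
Indeed, the covariance of $F^{\rm long}$ is at most $C\ell^{-\beta}$. So the increments of the first convolution have $L^q$-norm at most $C\sqrt q\,\ell^{-\beta/2}\delta\sqrt{\log(2+1/\delta)}$. Apply Kolmogorov's criterion on each unit cube and sum against the weight. Next, $F_i^{\rm far}$ vanishes within distance $2\ell$ of $i$. On cubes within distance $\ell$ of $i$, the Gaussian decay of $S$ and its derivatives provides the factor $e^{-\ell/2}$. On the other cubes, this factor comes from the weight, and we use \eqref{m1}. This proves \eqref{tails}.

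Now write
\begin{gather*}
\hat u=S\star(\sigma(\hat u)\dot F_i)+f_i+S\star(b(\hat u)+\sigma(\hat u)g),\\
f_i=S\star\big(\sigma(\hat u)\big[\dot F_i^{\rm far}+\dot F^{\rm long}+(\chi(\cdot/R)-1)g\big]\big).
\end{gather*}
Let $\zeta_i=\inf\{t\leq T:\mathcal N_{i,t}(f_i)>1\}$. Let $E_i$ be the event that $\zeta_i=\infty$ and $\hat u(I\times(i+\Box_1))$ meets $A$.

\emph{Step 2: the hypothesis of Lemma \ref{lll}.} Let $\Q$ give $W$ a bounded drift that vanishes on $O_i$. The compensated white noise defines a $\Q$-noise $F_i+\tilde F$ with the law of $F$, and the far and long parts of $\tilde F$ satisfy \eqref{tails} under $\Q$. With respect to this noise, $\hat u$ is an It\^o field around $i$, with $\Sigma=\sigma(\hat u)$ and
\[
w=f_i-S\star(\sigma(\hat u)\dot{\tilde F})+S\star(b(\hat u)+\sigma(\hat u)g).
\]
Put $v=S\star(\sigma(\hat u)\dot F_i)+f_i$ and $\bar v=\sup_{t<\zeta_i}t^{-\gamma}\|v(t,i+\cdot)\|_\circ$. By \eqref{m1}, $\bar v$ has Gaussian tails, uniformly in $\Q$. Before $\zeta_i$, Gronwall's lemma gives $\|\hat u(t,i+\cdot)\|_\circ\leq C(1+\|g\|_\infty+\bar v)$. It follows that $\|K^*\|_{L^q(\Q)}\leq C_q(1+\|g\|_\infty)$ for all $q$, where $K^*$ is defined with $\zeta=\zeta_i$. By Theorem \ref{up} and Lemma \ref{push},
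\[
\Q(E_i)\leq C\kappa\,(1+\|g\|_\infty)^q\,\Q\{\bar v\geq h\}^{1/2}\leq C\kappa\,e^{-c_1h^2}.
\]
When $X>1$, choose $h^2=1+c_1^{-1}\log X$. In both cases, $\Q(E_i)\leq\epsilon:=CR^{\beta-k}(X\wedge1)$. Since $n_0\leq C\ell^k=CR^{(k-\beta)/2}$, Lemma \ref{lll} applies for large $R$. It provides a measure
\[
\Q^*\leq\exp\big(CR^\beta(X\wedge1)\big)\,\P .
\]

\emph{Step 3: conclusion.} Under $\Q^*$, the noise $F^{\rm long}$ keeps its law, so the first bound in \eqref{tails} remains valid. For the far part, we use \eqref{tails} under $\P$ and the bound on $d\Q^*/d\P$. The last term of $f_i$ contributes at most $C\|g\|_\infty e^{-R}$ to $\mathcal N_{i,T}(f_i)$. Therefore
\[
\Q^*\{\zeta_i<\infty\text{ for some }i\}\leq CR^k\big(C_q\ell^{-q\beta/2}+\exp(CR^\beta-ce^\ell)\big)\leq1/2,
\]
if $q$ and then $R$ are large. No $E_i$ occurs under $\Q^*$, so $\hat u(I\times\Box_R)$ misses $A$ with $\Q^*$-probability at least $1/2$. Hence $\hat\Lambda\leq\log2+CR^\beta(X\wedge1)$.

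If $X\leq1$, then \eqref{cm} and $R^k\kappa\geq c$ give $\Lambda\leq CR^\beta X$. If $X>1$, we get $\Lambda\leq CR^\beta\log(1+X)$ under \textbf{P3}, and $\Lambda\leq CR^\beta e^{C\sqrt{\log(1+X)}}\leq C'R^\beta X$ in general.
\end{proof}

\section{Density estimates for It\^o fields}\label{sdens}

We freeze the coefficients over a short final time interval, as in Fournier and Printems \cite{FP} and Romito \cite{Rom}.

\begin{lemma}\label{abs}
Let $Z$ be a random vector in $\R^n$, let $Y\geq0$ be a random variable, and let $\epsilon,c_0\in\,]0,1]$. Suppose that for each $r\in\,]0,1]$ there are a $\sigma$-field $\mathscr G_r$, a $\mathscr G_r$-measurable variable $Y_r$, and a vector $Z_r$ which, given $\mathscr G_r$, is Gaussian with covariance between $c_0r^2\,\mathrm{Id}$ and $c_0^{-1}r^2\,\mathrm{Id}$. Suppose that for all $q$,
\[
\|Y\|_q\leq C_q,\qquad\|Y-Y_r\|_q\leq C_qr^\epsilon,\qquad\|Z-Z_r\|_q\leq C_qr^{1+\epsilon}.
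\]
Then the following hold, uniformly for given $n,\epsilon,c_0$ and $(C_q)$.
\begin{itemize}
\item[(a)] The measure $\E[Y;Z\in dz]$ has a continuous density $\pi\leq C$.
\item[(b)] If $\pi_1$ is the density of $\E[Y_1;Z_1\in dz]$, then $\|\pi-\pi_1\|_\infty\to0$ as $\eta:=\|Y-Y_1\|_2+\|Z-Z_1\|_2\to0$.
\item[(c)] If also $\|Z\|_q\leq C_q$ for all $q$, then for every $a$ the density of $Z$ is at most $C(a)\langle z\rangle^{-a}$.
\end{itemize}
\end{lemma}

\begin{proof}
Take $\hat\varphi\in C_c^\infty(\R^n)$ equal to $1$ near $0$. For $h=2^{-j}$, $j\geq0$, put $\varphi_h=h^{-n}\varphi(\cdot/h)$, $\phi_h=\varphi_{h/2}-\varphi_h$ and $a_h=\sup_z|\E[\varphi_h(z-Z)]|$. Choose a Schwartz function $f\geq0$ with $f(0)>0$ and $f*\varphi=f$. Testing against its dilates and translates shows that $Z$ lies in any given ball of radius $h$ with probability at most $Ch^na_h$.

Take $r^{1+\epsilon}=h^{1+\epsilon/2}$ and $\epsilon'=\epsilon/6$. Since $\hat\phi_h$ vanishes on a ball of radius $c/h$ centered at $0$,
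\[
|\E[Y_r\phi_h(z-Z_r)]|\leq Ch^{-n}e^{-cr^2/h^2}\leq Ch .
\]
Outside an event whose probability is $O(h^q)$ for every $q$, we have $|Z-Z_r|\leq h^{1+2\epsilon'}$, $|Y-Y_r|\leq h^{\epsilon'}$ and $|Y_r|\leq h^{-\epsilon'}$. In that case,
\[
|Y\phi_h(z-Z)-Y_r\phi_h(z-Z_r)|\leq Ch^{\epsilon'-n}\langle(z-Z)/h\rangle^{-n-1}.
\]
Therefore
\begin{align}\label{lp}
\sup_z|\E[Y\phi_h(z-Z)]|\leq Ch^{\epsilon'}(1+a_h).
\end{align}
For $Y=Y_r=1$, this gives $1+a_{h/2}\leq(1+Ch^{\epsilon'})(1+a_h)$, so $\sup_ha_h\leq C$. For general $Y$, \eqref{lp} now shows that $\E[Y\varphi_h(z-Z)]$ converges uniformly at rate $h^{\epsilon'}$, which proves (a). As $\pi_1$ is Lipschitz, we also get $\|\pi-\pi_1\|_\infty\leq Ch^{\epsilon'}+C\eta h^{-n-1}$ for every $h$, which proves (b). For (c), apply (a) with $Y=\langle Z\rangle^a$ and $Y_r=\langle\E[Z_r\mid\mathscr G_r]\rangle^a$.
\end{proof}

Put $\psi_r(z)=\langle z/r\rangle^{-d-1}$. For an It\^o field and $p=(s,y)$, let $\bar U(t;p)=w(t,y)+V(t;p)$. This is a prediction of $U(p)$ at time $t\leq s$.

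\begin{lemma}\label{one}
Let $U$ be regular, $p\in[0,2]\times\Box_{3/2}$, $-1\leq t<s$ and $r_0=(s-t)^{H/2}$. Given $\F_t$, the vector $Z=(U(p)-\bar U(t;p))/r_0$ has bounded moments of all orders and a density at most $C\psi_1$. For each $\lambda>0$, there is $c_\lambda>0$ such that this density is at least $c_\lambda$ on $\{|z|\leq\lambda\}$ whenever $r_0\leq c_\lambda$. In particular, taking $t=-1$, the density of $U(p)$ is at most $C$.
\end{lemma}

\begin{proof}
Let $t'=s-\rho^2\geq t$. For $\theta\in[t',s]$ and all $x\in\R^k$, we have $|\Sigma(\theta,x)-\Sigma(t',y)|\leq C(\rho+|x-y|)^\gamma$. By Burkholder's inequality and scaling, given $\F_t$,
\begin{align}\label{freeze}
\Big\|U(p)-\bar U(t';p)-\Sigma(t',y)\int_{t'}^s\!\int S(s-\theta,y-x)F(d\theta,dx)\Big\|_q\leq C_q\rho^{H+\gamma}.
\end{align}
The integral is independent of $\F_{t'}$ and has covariance $c\rho^{2H}\mathrm{Id}$. Apply Lemma \ref{abs}(b) and (c) under $\P(\,\cdot\mid E)$ for arbitrary $E\in\F_t$, with $Y=1$, $\rho^H=rr_0$ and $\mathscr G_r=\F_{t'}$. Here $\eta\leq Cr_0^{\gamma/H}$.
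\end{proof}

For $p\in D$ and $\rho\leq1/2$, the rescaled process
\[
U^{p,\rho}(t,x)=\rho^{-H}U(s+\rho^2t,y+\rho x)
\]
is again an It\^o field. The rescaling multiplies $[w]_{H+\gamma}$ and $[\Sigma]_\gamma$ by at most $\rho^\gamma$. We call $[s,s+\rho^2]\times(y+\Box_\rho)$ a \emph{cell} of size $\rho$.

\begin{lemma}\label{osc}
Let $U$ be regular, $p\in D$, $\rho\leq1/2$ and $r=\rho^H$. Let $\omega$ be the seminorm $[V]_{2\gamma}$ of $U^{p,\rho}$. For all $q\geq1$ and $z\in\R^d$,
\[
\E[(1+\omega)^q\psi_r(U(p)-z)]\leq C_qr^d .
\]
\end{lemma}

\begin{proof}
We may assume that $q(1-H)>Hd$. Choose $n$ with $2^n\rho\in\,]1/2,1]$. For $1\leq i\leq n$, put $t_i=s-4^i\rho^2$ and $r_i=2^{iH}r$. Then $\omega\leq\omega_1+\dots+\omega_{n+1}$, where the terms come from the noise after $t_1$, on $[t_2,t_1]$, and so on, the last one from the noise before $t_n$. By \eqref{m1} and \eqref{m2}, the moments of $2^{i(1-H)}\omega_i$ are bounded, and for $i\leq n$ this also holds given $\F_{t_i}$. In particular, $\E[\omega_{n+1}^q]\leq Cr^d$.

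For $i\leq n$, the moment bounds of Lemma \ref{one} and the inequality $\langle z+z'\rangle\leq2\langle z\rangle\langle z'\rangle$ give
\begin{align*}
2^{iq(1-H)}\,\E[\omega_i^q\psi_{r_i}(U(p)-z)\mid\F_{t_i}]\leq C\psi_{r_i}(\bar U(t_i;p)-z)\leq C\,\E[\psi_{r_i}(U(p)-z)\mid\F_{t_i}].
\end{align*}
Since $\psi_r\leq\psi_{r_i}$ and $U(p)$ has a bounded density, $\E[\omega_i^q\psi_r(U(p)-z)]\leq C2^{i(Hd-q(1-H))}r^d$. Sum over $i$ by Minkowski's inequality.
\end{proof}

\begin{lemma}\label{two}
Let $U$ be regular. Let $p,p'\in D$ satisfy $s<s'$ and $\delta=\delta(p,p')\leq1/2$, and put $r_0=\delta^H$. Then $(U(p),U(p'))$ has a density at most $Cr_0^{-d}\psi_{r_0}(z-z')$.
\end{lemma}

\begin{proof}
Let $r_1=(s'-s)^{H/2}\leq r_0$, and let $B$ be an independent $d$-dimensional Brownian motion. Given $\F_s$, the density of $U(p')$ is at most $Cr_1^{-d}\psi_{r_1}(\cdot-\bar U(s;p'))$. Moreover, $\psi_{r_1}\leq C\,\E[\psi_{r_1}(\cdot-B(r_1^2))]$ and $r_1^{-d}\psi_{r_1}*\psi_{r_0}\leq C\psi_{r_0}$. It is therefore enough to prove the bound for the pair $(U(p),\bar U(s;p')+B(r_1^2))$.

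Let $t=s-\delta^2$. We apply Lemma \ref{abs}(c), given $\F_t$, to
\[
Z=r_0^{-1}\big(U(p)-\bar U(t;p),\ \bar U(s;p')+B(r_1^2)-\bar U(t;p')\big).
\]
For $r\leq1$, put $\rho^H=rr_0$ and $t'=s-\rho^2$. Let $\mathscr G_r$ be generated by $\F_{t'}$ and by $B$ up to time $(r_1^2-\rho^{2H})^+$. Define $Z_r$ by freezing $w$ and $\Sigma$ during $[t',s]$, at $(t',y)$ in the first component and at $(t',y')$ in the second. Before division by $r_0$, both errors are $O(\rho^{H+\gamma})$ in $L^q$. For the first, this is \eqref{freeze}. For the second, the same computation applies, because $s'-\theta\geq s-\theta$ and $\gamma<\beta/2$.

The upper bound on the conditional covariance is clear. By scaling and the bound on $\Sigma^{-1}$, the lower bound reduces to
\[
\int_0^1\|aS(\theta,\cdot)+a'S(\theta+\bar s,\cdot-\bar y)\|_{\mathscr H}^2\,d\theta+(\bar s\wedge1)^Ha'^2\geq c(a^2+a'^2)
\]
for $a,a'\in\R$, $\bar s\geq0$ and $\bar s\vee|\bar y|\geq1$, where $\|\cdot\|_{\mathscr H}^2$ is the Riesz energy. If $\bar s\geq1$, the left-hand side is at least $((c|a|-C|a'|)^+)^2+a'^2$, which suffices. If $\bar s\leq1\leq|\bar y|$, the integral is a positive definite form that depends continuously on $(\bar s,\bar y)$. Its diagonal coefficients are bounded below and its off-diagonal coefficient is $O(|\bar y|^{-\beta})$. So the bound follows by compactness.

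The density of our pair is thus at most
\[
Cr_0^{-2d}\,\E\big[\psi_{r_0}(z-\bar U(t;p))^2\,\psi_{r_0}(z'-\bar U(t;p'))\big].
\]
Both predictions lie within $Cr_0(1+\omega)$ of $U(p)$, where $\omega$ refers to $U^{p,\delta}$. Hence this expression is at most
\[
Cr_0^{-2d}\psi_{r_0}(z-z')\,\E\big[(1+\omega)^{2d+2}\psi_{r_0}(z-U(p))\big].
\]
Lemma \ref{osc} completes the proof.
\end{proof}

\section{Proof of Theorem \ref{up}}

We express capacity on the dyadic tree, as in Pemantle and Peres \cite{PP}. Let $\mathscr D_j$, $j\geq0$, be the family of half-open dyadic cubes of side $2^{-j}$ in $\R^d$. For a finite measure $\mu$, put
\[
a(B)=2^{j(d-Q)}\mu(B)\quad(B\in\mathscr D_j),\qquad\mathscr E(\mu)=\sum_{j\geq0}\sum_{B\in\mathscr D_j}a(B)\mu(B).
\]
Let $\ca(A)$ be the supremum of $1/\mathscr E(\mu)$ over probability measures on $A$. By the Cauchy--Schwarz inequality,
\begin{align}\label{dy}
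\iint\psi_{2^{-j}}(z-z')\mu(dz)\mu(dz')\asymp\sum_{B\in\mathscr D_j}\mu(B)^2 .
\end{align}
Consequently, $\ca\asymp\Ca_{d-Q}$ on subsets of $[-M-1,M+1]^d$. For $j<l$, we have $\sum_{\mathscr D_j}\mu(B)^2\leq2^{(l-j)d}\sum_{\mathscr D_l}\mu(B)^2$. This yields
\begin{align}\label{dil}
\ca(2^lA)\leq C2^{ld}\ca(A).
\end{align}

Let $\mathscr A_N$ be the family of non-empty finite unions of cubes of $\mathscr D_N$. Each $A\in\mathscr A_N$ carries a measure $\mu$, uniform on each of these cubes, such that $\sum_{B\ni z}a(B)=1$ for all $z\in A$. To construct it, start from multiples of Lebesgue measure at level $N$. At each coarser level, add the measures of the children of a cube and renormalize. The Cauchy--Schwarz inequality gives $\mu(A)=\mathscr E(\mu)=\ca(A)$.

Let $B\in\mathscr D_j$ meet $A$, and put $a^+(B)=\sum_{B'\supsetneq B}a(B')$. The same argument, applied to the dilate of $\mu|_B$, gives
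\begin{align}\label{sub}
\ca(2^j(A\cap B))=\frac{a(B)}{1-a^+(B)}.
\end{align}

Let $\Gamma_N$ be the smallest constant such that
\[
\P\{U(D)\cap\bar A\neq\emptyset\}\leq\Gamma_N\,\ca(A)
\]
for all $A\in\mathscr A_N$ and all regular It\^o fields. It is finite, since $\ca$ is bounded below on $\mathscr A_N$. We shall prove that it is bounded in $N$.

We need two elementary observations. First, let $U$ be an It\^o field and $K\geq1$. Stop $w$ and $\Sigma|_{\Box_2}$ when $[w]_{H+\gamma,t}+[\Sigma]_{\gamma,t}$ exceeds $K$. If it does so already at time $-1$, replace them by $0$ and $\mathrm{Id}$. This produces an It\^o field $U^K$ with both seminorms at most $K$. It agrees with $U$ as long as the above sum is at most $K$.

Second, by considering separately the pairs of points at distance smaller and larger than $(t-t')^{1/4}$, we find that
\begin{align}\label{interp}
[f]_{a,t}\leq[f]_{a,t'}+C[f]_{a+\gamma,t}(t-t')^{\gamma/4}\qquad(t'\leq t).
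\end{align}
We call a pair $(K,K')$ of non-decreasing adapted processes a \emph{gauge} for $U$ if
\[
1+[w]_{H+\gamma,t}+[\Sigma]_{\gamma,t}+[V]_{\gamma,t}\leq K_t\leq K_t',\qquad K_t\leq K_{t'}+K_t'(t-t')^{\gamma/4}.
\]

\begin{lemma}\label{lag}
There are $q$ and $C$, independent of $N$, with the following property. Let $(K,K')$ be a gauge for an It\^o field $U$, and let $\zeta$ be a stopping time with $K'_*:=\sup_{t<\zeta}K'_t<\infty$. For $A\in\mathscr A_N$ and $\lambda\geq1$,
\begin{multline*}
\P\{\exists(s,y)\in D:\ s<\zeta,\ U(s,y)\in\bar A,\ K_s\geq\lambda\}\\
\leq\frac C\lambda\,\Gamma_N\,\ca(A)\,\E\big[(K'_*)^q;\ \mathrm{dist}(U(D^*\cap\{s<\zeta\}),A)\leq C\big].
\end{multline*}
\end{lemma}

\begin{proof}
Let $\theta_n=2^{-8n/\gamma}$. Given $(s,y)$ as in the event, put $s_n=\theta_n(\lfloor s/\theta_n\rfloor-1)$. Then $s_n$ increases with $n$, and $\theta_n\leq s-s_n<2\theta_n$. Let $n\geq0$ be the largest integer such that $K'_{s_n}\geq2^n$. We have
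\[
\lambda\leq K_s\leq K'_{s_{n+1}}+\sum_{l>n}K'_{s_{l+1}}(2\theta_l)^{\gamma/4}\leq C_12^n,
\]
and hence $|U(s,y)-U(s_n,y)|\leq C$. So for $t=s_n$, the following event of $\F_t$ occurs:
\[
E_{n,t}=\{t<\zeta,\ K_t'\geq2^n,\ K_t\leq C_12^n,\ \mathrm{dist}(U(\{t\}\times\Box_1),A)\leq C\}.
\]
In addition, $U^{C_12^n}$ hits $\bar A$ on $D\cap\{s\geq t+\theta_n\}$.

Fix $n$ and $t$, and condition on $E_{n,t}$. Restart the stochastic integral of $U^{C_12^n}$ at time $t$, and add $V(t;\cdot)$ to $w$. The function $V(t;\cdot)$ solves the heat equation after time $t$, and its oscillation on $D^*$ is at most $C2^n$. By interior estimates, its first derivatives are at most $C2^n/\theta_n$ on $[t+\theta_n/2,2]\times\Box_{3/2}$.

Take $l=C_2(n+1)$, where $C_2$ is a large integer. Cover $D\cap\{s\geq t+\theta_n\}$ by $C2^{lQ}$ cells of size $2^{-l/H}$ based at points of this set. On each cell, the rescaled field is regular. By \eqref{dil}, the conditional probability of a hit is at most $C2^{l(Q+d)}\Gamma_N\ca(A)$.

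Finally, sum over the at most $3/\theta_n$ values of $t$, and over $n$. On $E_{n,t}$ we have $2^n\leq K'_*$, and only those $n$ with $1\leq C_12^n/\lambda$ contribute. The stated bound follows.
\end{proof}

\begin{lemma}\label{boot}
$\sup_N\Gamma_N<\infty$.
\end{lemma}

\begin{proof}
Let $U$ be regular, let $A\in\mathscr A_N$, and let $\mu=f\,dz$ be the measure constructed above. Let $\tau$ be the first time at which $U|_D$ hits $\bar A$. On $\{\tau<\infty\}$, choose in an $\F_\tau$-measurable way a point $\xi\in\Box_1$ and nested cubes $B_j\in\mathscr D_j$, such that $B_N\subseteq A$ and $U(\tau,\xi)\in\bar B_j$ for all $j$. Since $\sum_ja(B_j)=1$,
\begin{align}\label{half}
\frac12\P\{\tau<\infty\}\leq\sum_{j\geq0}\E\big[a(B_j);\ \tau<\infty,\ a^+(B_j)\leq\tfrac12\big].
\end{align}
Fix a large $\lambda$, and then a large $j_0$ depending on $\lambda$. The terms with $j<j_0$ contribute at most $C_\lambda\ca(A)$.

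For $j\geq j_0$, put $r_j=2^{-j}$ and $\rho_j=r_j^{1/H}$. Cover $D$ by $Cr_j^{-Q}$ cells of size $\rho_j$. By \eqref{interp}, each rescaled field has the gauge $K_t=3+[V]_{\gamma,t}$, $K_t'=C(1+[V]_{2\gamma,t})$. Call $j$ \emph{bad} if, in some cell that contains $(\tau,\xi)$, we have $K\geq\lambda$ at the time corresponding to $\tau$. Otherwise, call $j$ \emph{good}.

\emph{Bad scales.} Fix a cell and a cube $B\in\mathscr D_j$ that meets $A$ and has $a^+(B)\leq1/2$. Apply Lemma \ref{lag} to the rescaled field and the set $2^j(A\cap B)\in\mathscr A_N$. By \eqref{sub}, this set has capacity at most $2a(B)$. If the rescaled field comes within distance $C$ of it, then $\mathrm{dist}(U(p),B)\leq Cr_j(1+\omega)$ at the base point $p$ of the cell. By Lemma \ref{osc}, the expectation in Lemma \ref{lag} is therefore at most $Cr_j^d$. The bad scales thus contribute to \eqref{half} at most
\[
\frac C\lambda\,\Gamma_N\sum_j\sum_{B\in\mathscr D_j}r_j^{d-Q}a(B)^2=\frac C\lambda\,\Gamma_N\,\mathscr E(\mu)=\frac C\lambda\,\Gamma_N\,\ca(A).
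\]

\emph{Good scales.} The sets
\[
G_j=\{(s,y):\rho_j^2/2\leq s-\tau<\rho_j^2,\ |y-\xi|\leq\rho_j\}
\]
are disjoint, lie in $[0,2]\times\Box_{3/2}$, and have volume $cr_j^Q$. Fix $p=(s,y)$, and work on the event of $\F_\tau$ that $j$ is good and $p\in G_j$. There, $|\bar U(\tau;p)-U(\tau,\xi)|\leq C\lambda r_j$. Let $t=s-\rho_j^2/2\geq\tau$. By optional stopping,
\[
\E[|\bar U(t;p)-\bar U(\tau;p)|^2\mid\F_\tau]\leq Cr_j^2 .
\]
So, with conditional probability at least $1/2$, the cube $B_j$ lies within distance $C\lambda r_j$ of $\bar U(t;p)$. The lower bound of Lemma \ref{one} at time $t$ then gives $\E[f(U(p))\mid\F_\tau]\geq c_\lambda r_j^{-d}\mu(B_j)$. Integrating in $p$, and using that $U(p)$ has a bounded density, we get
\[
c_\lambda\sum_{j\geq j_0}\E[a(B_j);\ \tau<\infty,\ j\text{ good}]\leq\int_{[0,2]\times\Box_{3/2}}\E[f(U(p))]\,dp\leq C\,\ca(A).
\]

Inserting these estimates in \eqref{half}, we obtain $\Gamma_N\leq C_\lambda+C\Gamma_N/\lambda$, where $C$ does not depend on $\lambda$ or $N$. Since $\Gamma_N$ is finite, it suffices to take $\lambda\geq2C$.
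\end{proof}

\begin{proof}[Proof of Theorem \ref{up}]
By \eqref{interp}, a gauge is given by
\[
K_t=1+[w]_{H+\gamma,t}+[\Sigma]_{\gamma,t}+[V]_{\gamma,t},\qquad K'_t=C\big(1+[w]_{H+2\gamma,t}+[\Sigma]_{2\gamma,t}+[V]_{2\gamma,t}\big).
\]
Apply Lemmas \ref{lag} and \ref{boot}, with $\lambda=1$, to the union $A_N$ of the cubes of $\mathscr D_N$ that meet $A$. We have $\ca(A_N)\leq C\,\Ca_{d-Q}(\bar A_N)$. The last capacity decreases to $\kappa$, because the compact sets $\bar A_N$ decrease to $A$.
\end{proof}

\section{Proof of Theorem \ref{low}}\label{slow}

Under $\P'$, the solution is an It\^o field with $\Sigma=\sigma(u)$ and $w=S\star f_0$, where $f_0=b(u)+\sigma(u)g$. With seminorms taken over $[0,t]\times\Box_2$, put
\[
K_t=[w]_{H+\gamma,t}+[\sigma(u)]_{\gamma,t},\qquad K'=[w]_{H+2\gamma,T}+[\sigma(u)]_{2\gamma,T}.
\]
By \eqref{m1}, \eqref{det} and \eqref{bu}, $K'$ is finite. So $K$ is continuous, by \eqref{interp}.

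\begin{lemma}\label{steer}
There are $C_1$ and $C$ such that for all $p=(s,y)\in I\times\Box_1$,
\[
\P'\{u(p)\in dz,\ K_s\leq2C_1m\}\geq e^{-Cm^\nu}dz\quad\text{on }[-M-1,M+1]^d .
\]
Here $\nu=2$ under \textbf{P3}, and $\nu=2+2\lceil(k-\beta)/2\rceil/\gamma$ in general.
\end{lemma}

\begin{proof}
Fix $z$ in this cube. We shall choose large constants $C_1$, $C_2$, $C_3$ in this order. Put
\[
\rho=(C_2m)^{-1/\gamma},\qquad t_*=s-\rho^2,\qquad\Xi_t=(S(s-t)*u(t))(y)-z .
\]

\emph{Step 1: a drift that steers $\Xi$ towards $0$.} Under \textbf{P3}, let $\Theta_t=\Theta$. Otherwise, let $\Theta_t=2L^2\,\vartheta_a*\sigma(u(t))^T$, where $a=c(C_1m)^{-1/\gamma}$ with $c$ small, and $\vartheta_a$ is as in Section \ref{smain}. In both cases $|\Theta_t|\leq C$. As long as $K_t\leq C_1m$,
\begin{align}\label{coer}
\xi\cdot\sigma(u(t,x))\Theta_t(x)\xi\geq|\xi|^2\qquad(x\in\Box_{3/2},\ \xi\in\R^d).
\end{align}
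Take a smooth $\phi\geq0$, supported in $\{|x|\leq1/(2\sqrt T)\}$, with $\int S(1,x)\phi(x)dx=3/2$. Define
\[
h(t,x)=-\frac{1_{\{t\leq\tau\}}}{s-t}\,\phi\Big(\frac{x-y}{\sqrt{s-t}}\Big)\Theta_t(x)\Xi_t .
\]
To specify $\tau$, fix $q_0$ with $2\gamma<2-2/q_0<H$. Let $\tau$ be the minimum of $t_*$ and the first time at which
\[
K_t\geq C_1m,\quad\text{or}\quad\int_0^t\|h\|_\infty^{q_0}d\theta\geq(C_1m)^{q_0},\quad\text{or}\quad\int_0^t\|h\|_\K^2d\theta\geq C_3m^\nu .
\]
By \eqref{sob} and the bounds on the derivatives of the mollifier,
\begin{align}\label{hb}
\|h(t)\|_\infty\leq\frac{C|\Xi_t|}{s-t},\qquad\|h(t)\|_\K^2\leq\frac{C(C_1m)^{\nu-2}|\Xi_t|^2}{(s-t)^{1+H}}.
\end{align}
By Novikov's criterion, there is $\Q\sim\P$ with drift $g+h$. Expectations in the rest of this proof refer to $\Q$.

\emph{Step 2: estimates under $\Q$.} The process $\Xi$ has drift $(S(s-t)*(f_0+\sigma(u)h))(y)$. Its quadratic variation grows at rate at most $C(s-t)^{H-1}$. By \eqref{coer}, before $\tau$,
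\[
2\,\Xi_t\cdot\big(S(s-t)*(\sigma(u)h)\big)(y)\leq-3|\Xi_t|^2/(s-t).
\]
By \eqref{det}, the corresponding term for $f_0$ is at most $|\Xi_t|^2/(s-t)+C(s-t)|f_0(t)|_{(3)}^2$. It\^o's formula for $|\Xi_t|^2/(s-t)^2$, stopped at $\tau$, therefore gives
\[
\E[|\Xi_t|^2;t\leq\tau]\leq C(s-t)^H+C(s-t)B(t),\qquad B(t)=\int_0^t\E\big[|f_0(\theta)|_{(3)}^2\big]d\theta<\infty .
\]
With \eqref{hb}, this implies $\E[(\int_0^t\|h\|_\infty d\theta)^2]\leq C(1+B(t))$. Then \eqref{bu} gives $B(t)\leq Cm^2+C\int_0^tB(\theta)d\theta$. By Gronwall's lemma, $B(s)\leq Cm^2$, and so
\begin{align}\label{xi}
\E[|\Xi_t|^2;t\leq\tau]\leq C(s-t)^H+Cm^2(s-t).
\end{align}
Note that $[S\star f]_{2\gamma}\leq C(\int\|f\|_\infty^{q_0}dt)^{1/q_0}$. From \eqref{hb} and \eqref{xi}, together with \eqref{m1}, \eqref{det} and \eqref{bu}, we deduce that
\begin{gather*}
\E\int_0^T\|h\|_\infty^{q_0}dt\leq Cm^{q_0},\qquad\E[K']\leq Cm,\qquad\E[|\Xi_{t_*}|^2;\tau=t_*]\leq C\rho^{2H},\\
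\E\int_0^T\|h\|_\K^2dt\leq C(C_1m)^{\nu-2}\big(m^2+\log(1/\rho)\big).
\end{gather*}
The constants $C$ do not depend on $C_1,C_2,C_3$. Fix $C_1$ large. By Markov's inequality and \eqref{gir}, for every $C_2$ we can choose $C_3$ so that the event
\[
E=\big\{\tau=t_*,\ |\Xi_{t_*}|\leq C_1\rho^H,\ d\Q/d\P'\leq e^{C_3m^\nu}\big\}\in\F_{t_*}
\]
has $\Q(E)\geq1/2$. The definition of $\tau$ also ensures that $K'$ and $(\int_0^T|f_0|_{(3)}^2dt)^{1/2}$ have $L^q$-norms at most $C_qm$, where $C_q$ does not depend on $C_2$ or $C_3$.

\emph{Step 3: the interval $[t_*,s]$.} For $r\leq1$, let $t=s-\rho^2r^{2/H}$ and $\mathscr G_r=\F_t$. Let $F'$ be the noise under $\Q$, and let $\Phi(x)=(2-x/(C_1m))^+\wedge1$. Put
\begin{gather*}
Z=\rho^{-H}(u(p)-z),\qquad Y=1_E\Phi(K_s),\qquad Y_r=1_E\Phi(K_t),\\
Z_r=\rho^{-H}\Big(\Xi_t+\sigma(u(t,y))\int_t^s\!\int S(s-\theta,y-x)F'(d\theta,dx)\Big).
\end{gather*}
As in \eqref{freeze}, $\|Z-Z_r\|_q\leq C_qm\rho^\gamma r^{1+\gamma/H}$, and $m\rho^\gamma=1/C_2$. By \eqref{interp}, $\|Y-Y_r\|_q\leq C_q\rho^{\gamma/2}r^{\gamma/(2H)}$. So Lemma \ref{abs} applies, uniformly in $m$, $C_2$ and $C_3$.

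We have $Y_1=1_E$, and on $E$ the conditional mean of $Z_1$ has norm at most $C_1$. Hence $\pi_1(0)\geq c$, where $c$ does not depend on $m$, $C_2$ or $C_3$. For $C_2$ large, Lemma \ref{abs}(b) gives $\pi(0)\geq c/2$. Since $d\P'/d\Q\geq e^{-C_3m^\nu}$ on $E$, the measure in the statement has lower density at least $\frac c2e^{-C_3m^\nu}$ at $z$. As $z$ is arbitrary, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low}]
Let $f$ be a bounded probability density and $U$ a regular It\^o field. The pairs $(p,p')\in D^2$ with $\delta(p,p')^H\asymp2^{-j}$ have volume at most $C2^{-jQ}$. Split $D$ into finitely many pieces of diameter at most $1/2$. Lemma \ref{two} and \eqref{dy} then give
\[
\E\Big[\Big(\int_Df(U(p))dp\Big)^2\Big]\leq C\,\mathscr E(f\,dz).
\]
For a general It\^o field, $U^K$ becomes regular on cells of size $2^{-l/H}$, with $2^l\leq CK^{H/\gamma}$. The number of these cells is at most a power of $2^l$, and so is the ratio of $\mathscr E(f(2^{-l}z)dz)$ to $\mathscr E(f\,dz)$. So the same bound holds for $U^K$ with $CK^q$ in place of $C$, for some fixed $q$.

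Assume that $\kappa>0$, and take a probability measure $\mu$ on $A$ with $\mathscr E(\mu)\leq C/\kappa$. Let $f_N$ be the density obtained by averaging $\mu$ over each cube of $\mathscr D_N$. It vanishes off $A_N$, and $\mathscr E(f_N\,dz)\leq\mathscr E(\mu)$. For a unit interval $I'\subseteq I$, set
\[
Z_N=\int_{I'\times\Box_1}1_{\{K_s\leq2C_1m\}}f_N(u(s,y))\,ds\,dy .
\]
Lemma \ref{steer} gives $\E_{\P'}[Z_N]\geq e^{-Cm^\nu}$. The preceding bound, with $K=2C_1m$, gives $\E_{\P'}[Z_N^2]\leq Cm^q/\kappa$. By the Cauchy--Schwarz inequality,
\[
\P'\{u(I\times\Box_1)\cap\bar A_N\neq\emptyset\}\geq\P'\{Z_N>0\}\geq e^{-C'm^\nu}\kappa .
\]
Let $N\to\infty$ and use the continuity of $u$.
\end{proof}

\end{document}
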